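\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\BB}{{\mathbb{B}}}
\renewcommand{\SS}{{\mathbb{S}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\hook}{{\lrcorner\,}}
\newcommand{\red}[1]{{/\!/\!_{#1}\,}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Tame Birational Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

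\begin{abstract}
Tolman and Watts extended the birational equivalence theorem of Guillemin and
Sternberg to symplectic forms that are tamed by a holomorphic
$\CC^\times$-action. We give a short proof of their theorem, and of the tame
holomorphic slice theorem on which it rests. The proof handles fixed points
with weights $\{-m,1,\dots,1\}$ for every $m\geq 1$ at once.

The slice theorem follows from one inequality on a round ball. The changes in
the reduced symplectic class and in the Euler class both follow from the
Thom-Gysin sequence, once the quotient map below the critical level has been
extended across the unstable manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

This paper simplifies the proof of the tame birational equivalence theorem of
Tolman and Watts \cite{TW}. That theorem describes how the reduced space, its
symplectic class, and the Euler class of the level set change as the level
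crosses fixed points with weights $\{-m,1,\dots,1\}$. The case $m=1$ is the
result that they call their main proposition \cite[Proposition 7.1]{TW}. The
case $m=2$ is \cite[Proposition 7.9]{TW}; it enters Tolman's construction of a
non-Hamiltonian symplectic circle action with isolated fixed points \cite{T}.
Proposition~\ref{p:main} below contains both cases. On the way we reprove, in
full generality, the tame holomorphic slice theorem and tame reduction
\cite[Propositions 2.1 and 3.1]{TW}. We do not need or revisit the
constructions in Sections 4--6 of \cite{TW} (cutting, symplectic forms on
blow-ups, and adding fixed points).

The setting is as follows. Suppose that $\CC^\times$ acts holomorphically on a
complex manifold $(M,J)$, and write $\xi_M$ for the generator of the action of
$\SS^1\cong\RR/2\pi\ZZ$. The flow $x\mapsto e^t\cdot x$ is generated by
$-J\xi_M$, so $\SS^1$ and $\CC^\times$ have the same fixed set $M^{\SS^1}$.
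Let $\omega$ be an $\SS^1$-invariant symplectic form with moment map $\Psi$,
so that $\xi_M\hook\omega=-d\Psi$. Following \cite{TW}, the form is
{\bf tamed by the action} if $\omega(\xi_M,J\xi_M)>0$ off $M^{\SS^1}$. In this
case we call $(M,J,\omega,\Psi)$ a {\bf tame $\CC^\times$-manifold}.

In the symplectic category, birational equivalence is due to Guillemin and
Sternberg \cite{GS}, and to Godinho \cite{Go} for actions that are not
semi-free. It was studied in geometric invariant theory in \cite{BP,DH,Th}, and
for K\"ahler manifolds by Fujiki \cite{F} and recently by Wang and Yang
\cite{WY}. See also \cite{HW} for reduction of Hermitian manifolds. In the tame
setting $\omega(\cdot,J\cdot)$ need not be a metric, and the only earlier proof
that we know is the one in \cite{TW}.

We keep the description of the reduced spaces as orbit spaces from \cite{TW},
and replace the two laborious parts of that proof. First, the slice theorem is
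proved there by building orbitally convex neighbourhoods out of weighted norms.
We show directly that the equivariant extension of a linearising chart is
injective on the saturation of any small ball. Second, the symplectic class is
computed there by modifying $\omega$ near the fixed points, descending to
$M/\SS^1$, and deforming that space onto the critical level along orbit
closures. The Euler class is then found by gluing line bundles, once for $m=1$
and once for $m=2$. All of this is replaced by Lemma~\ref{l:descent}: an
equivariant class of degree two that vanishes at the fixed points is pulled
back from the lower reduced space. In particular, we need no analogue of
Lemmas 2.6, 6.4, 7.5, and 7.7 or Corollaries 2.7 and 7.8 of \cite{TW}.

No result of \cite{TW} is assumed. We quote only the slice theorem for proper
actions and the basic properties of equivariant cohomology listed in
Section~\ref{s:birational}. As in \cite{TW}, the taming condition is used
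through the following observation.

\begin{lemma}\label{l:monotone}
On a tame $\CC^\times$-manifold, $t\mapsto\Psi(e^t\cdot x)$ has positive
derivative unless $x$ is fixed, in which case it is constant.
\end{lemma}

\begin{proof}
The derivative is $d\Psi(-J\xi_M)=\omega(\xi_M,J\xi_M)$, evaluated at
$e^t\cdot x$.
\end{proof}

\section{Tame Local Normal Form}\label{s:normal form}

We begin by linearising the action on a $\CC^\times$-invariant neighbourhood of
finitely many fixed points, which need not be isolated. For K\"ahler manifolds,
linearisation at a fixed point goes back to Koras \cite{Ko}, Lerman and Sjamaar
\cite{LS}, and Sjamaar \cite{Sj}. Extending a chart by analytic continuation is
the method of those papers and of Heinzner \cite{H}. For injectivity we use the
classical argument by which a Lyapunov function prevents orbits from returning
to a small neighbourhood of a rest point.

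\begin{proposition}\label{p:normal form}
Let $p_1,\dots,p_k\in\Psi\inv(0)$ be distinct fixed points of a tame
$\CC^\times$-manifold $(M,J,\omega,\Psi)$. Let $\CC^\times$ act on
$V:=\coprod_j T_{p_j}M$ by the isotropy representations. Then some invariant
open neighbourhood of the $k$ origins in $V$ admits a $\CC^\times$-equivariant
holomorphic open embedding into $M$ that takes the $j$th origin to $p_j$.
\end{proposition}

\begin{proof}
Diagonalise each representation. Write $|v|$ for the resulting norm and $v^0$
for the weight zero component of $v$, and set $B_r:=\{v\in V\mid |v|<r\}$.

Take a holomorphic chart $\psi$ centred at $p_j$, with values in $T_{p_j}M$ and
with derivative the identity. Bochner's average
$x\mapsto\int_{\SS^1}\lambda\inv\cdot\psi(\lambda\cdot x)\,d\lambda$ is
$\SS^1$-equivariant and has the same derivative at $p_j$. Inverting these maps
and rescaling, we get an $\SS^1$-equivariant holomorphic open embedding
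$\varphi\colon B_2\to M$ that takes the origins to the $p_j$.

For $v\in B_2$, the quantity $|\lambda\cdot v|^2$ is a convex function of
$\ln|\lambda|$, so $\{\lambda\mid\lambda\cdot v\in B_2\}$ is an annulus
containing $\SS^1$. By the identity theorem,
$\varphi(\lambda\cdot v)=\lambda\cdot\varphi(v)$ on this annulus. The same
formula therefore extends $\varphi$ to a well-defined equivariant local
biholomorphism $\varphi\colon\CC^\times\cdot B_2\to M$. It remains to show that
$\varphi$ is injective on $\CC^\times\cdot B_r$ for some $r>0$.

Let $h:=\Psi\circ\varphi$. The compact set
$K:=\{y\in V\mid |y|=1,\ |y^0|\leq 1/2\}$ contains no fixed point, and hence
neither does $\varphi(K)$. By Lemma~\ref{l:monotone}, there is $\delta>0$ with
$h(y)-h(e\inv\cdot y)\geq 2\delta$ for all $y\in K$. Choose $r\in(0,1/2)$ so
small that $|h|<\delta$ on $B_r$ and $e^t\cdot B_r\subset B_1$ for all
$t\in[0,1]$.

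Suppose that two points of $\CC^\times\cdot B_r$ have the same image. After
translating both and possibly exchanging them, they are $e^T\cdot v$ and $v'$,
where $v,v'\in B_r$ and $T\geq 0$. If $e^T\cdot v\notin B_1$, then
$|e^t\cdot v|=1$ for some $t\in(1,T]$. Since the action does not change $v^0$,
the point $e^t\cdot v$ lies in $K$. Lemma~\ref{l:monotone} then gives the
contradiction
$$
2\delta\ \leq\ h(e^t\cdot v)-h(e^{t-1}\cdot v)\ \leq\ h(e^T\cdot v)-h(v)
\ =\ h(v')-h(v)\ <\ 2\delta .
$$
So both points lie in $B_1$, where $\varphi$ is injective, and they coincide.
\end{proof}

\section{Tame Reduction}\label{s:reduction}

Next we recall why the reduced spaces are complex orbifolds. The argument is
that of \cite[Section 3]{TW} in condensed form. For a regular value $s$ of
$\Psi$, set
$$
Z_s:=\Psi\inv(s)\qquad\mbox{and}\qquad U_s:=\CC^\times\cdot Z_s,
$$
and let $\omega_s$ be the reduced symplectic form on $M\red{s}\SS^1=Z_s/\SS^1$.

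\begin{proposition}\label{p:reduction}
Let $s$ be a regular value of the moment map of a tame $\CC^\times$-manifold.
\begin{enumerate}
\item The set $U_s$ is open, and $(t,x)\mapsto e^t\cdot x$ is a diffeomorphism
$\RR\times Z_s\to U_s$.
\item The map $U_s\to U_s/\CC^\times$ is a holomorphic principal
$\CC^\times$-bundle over a complex orbifold, and the inclusion
$Z_s\hookrightarrow U_s$ identifies $M\red{s}\SS^1$ with this orbifold.
\item For $x\in Z_s$, the projection
$T_xZ_s\cap J(T_xZ_s)\to T_{[x]}(M\red{s}\SS^1)$ is a complex linear symplectic
isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:monotone}, each flow line meets $Z_s$ at most once, and does so
transversally. So the map in Claim (1) is an injective local diffeomorphism.

This map is equivariant for the product action of
$\RR\times\SS^1\cong\CC^\times$. Hence $\CC^\times$ acts properly on $U_s$ with
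finite stabilisers, and the quotient is $Z_s/\SS^1$. Given $x\in U_s$,
linearise its stabiliser $\Gamma$ by averaging, and choose a $\Gamma$-invariant
complex ball $S$ through $x$ complementary to the orbit. If $S$ is small, the
slice theorem for proper actions \cite[Appendix B]{GGK} states that the
holomorphic map $\CC^\times\times_\Gamma S\to U_s$ is an open embedding. These
embeddings provide the orbifold charts $S\to S/\Gamma$ and the local
trivialisations in Claim (2).

Finally, since $J\xi_M$ is transverse to $Z_s$, the subspace in Claim (3) is a
complex complement in $T_xM$ to the tangent space of the $\CC^\times$-orbit. It
lies in $T_xZ_s$, on which $\omega$ is the pull-back of $\omega_s$.
\end{proof}

\section{Tame Birational Equivalence}\label{s:birational}

We now compare the reduced spaces on the two sides of a critical level. The
cohomology of an orbifold will mean the real singular cohomology of its
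underlying space; this agrees with its de Rham cohomology.

\begin{definition}\label{d:blow-up}
Fix $n>1$ and $m\geq 1$. Let $\ZZ_m$ act on $\CC^{n-1}$ by scalars, and let
$\CC^\times$ act on $\CC\times\CC^{n-1}$ by
\begin{equation}\label{e:action}
\lambda\cdot(u,z)=(\lambda^{-m}u,\lambda z).
\end{equation}
The {\bf blow-up} of $\CC^{n-1}/\ZZ_m$ at the origin is the complex manifold
$\{(u,z)\mid z\neq 0\}/\CC^\times$. Its {\bf blow-down map} is
$[u,z]\mapsto[u^{1/m}z]$, and its {\bf exceptional divisor} is
$\{u=0\}\cong\CC\PP^{n-2}$.
\end{definition}

The blow-down map is continuous, and is biholomorphic away from the exceptional
divisor. For $m=1$ this is the ordinary blow-up, and for $m=2$ it is
\cite[Definition 5.3]{TW}.

\begin{proposition}\label{p:main}
Let $(M,J,\omega,\Psi)$ be a tame $\CC^\times$-manifold of complex dimension
$n>1$ with $\Psi$ proper, and let $a_-<0<a_+$. Suppose that the fixed points in
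$\Psi\inv(a_-,a_+)$ are $p_1,\dots,p_k$, that $\Psi(p_j)=0$, and that $p_j$ has
weights $\{-m_j,1,\dots,1\}$ with $m_j\geq 1$. Then there are a complex
orbifold $X$, distinct points $x_1,\dots,x_k\in X$ with $x_j$ modelled on the
origin of $\CC^{n-1}/\ZZ_{m_j}$, and classes $\kappa,\eta\in H^2(X)$ with the
properties below. Here $q\colon\widehat X\to X$ is the blow-up at
$x_1,\dots,x_k$, the class $\cE_j$ is Poincar\'e dual to $E_j:=q\inv(x_j)$, and
$\eta_s$ is the Euler class of $U_s\to M\red{s}\SS^1$.
\begin{enumerate}
\item For each $s\in(a_-,0)$ there is a biholomorphism $M\red{s}\SS^1\cong X$
under which
$$
\eta_s=\eta\qquad\mbox{and}\qquad[\omega_s]=\kappa-2\pi s\,\eta .
$$
\item For each $s\in(0,a_+)$ there is a biholomorphism
$M\red{s}\SS^1\cong\widehat X$ under which
$$
\eta_s=q^*\eta+\sum_{j=1}^k\frac{\cE_j}{m_j}\qquad\mbox{and}\qquad
[\omega_s]=q^*\kappa-2\pi s\,q^*\eta-2\pi s\sum_{j=1}^k\frac{\cE_j}{m_j}.
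$$
\end{enumerate}
\end{proposition}

Carrying $\omega_s$ over to $X$ or $\widehat X$ makes these biholomorphisms
symplectic. Thus Proposition 7.1 of \cite{TW} is the case $m_1=\dots=m_k=1$,
and Proposition 7.9 is the case $m_1=\dots=m_k=2$.

For the rest of the section, assume the hypotheses of
Proposition~\ref{p:main}, and work in the invariant open set
$$
N:=\CC^\times\cdot\Psi\inv(a_-,a_+).
$$
By Proposition~\ref{p:normal form}, the $p_j$ have disjoint invariant open
neighbourhoods $W_j\subseteq N$ with coordinates $(u,z)$ in which the action is
\eqref{e:action} with $m=m_j$. The saturation of the set
$\{|u|<\eps,\ |z|<\eps\}$ is $\{|u||z|^{m_j}<\eps^{m_j+1}\}$. So, after
shrinking $W_j$ and rescaling $u$, we may take
$$
W_j=\{(u,z)\in\CC\times\CC^{n-1}\mid |u||z|^{m_j}<1\}.
$$
Inside $W_j$, let $L_j:=\{z=0\}$ and $D_j:=\{u=0\}$. Put $L:=\bigcup_jL_j$ and
$D:=\bigcup_jD_j$. The first lemma shows that these are the stable and unstable
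manifolds; compare \cite[Lemmas 7.3 and 7.4]{TW}.

\begin{lemma}\label{l:orbits}
We have $U_s=U_-:=N\smallsetminus D$ for all $s\in(a_-,0)$, and
$U_s=U_+:=N\smallsetminus L$ for all $s\in(0,a_+)$.
\end{lemma}

\begin{proof}
Points of $D_j$ tend to $p_j$ under the backward flow, and points of $L_j$ do
so under the forward flow. By Lemma~\ref{l:monotone}, $\Psi\geq 0$ on $D$ and
$\Psi\leq 0$ on $L$. Hence $U_s$ misses $D$ if $s<0$, and misses $L$ if $s>0$.

Conversely, consider an orbit in $N$ that misses $\Psi\inv(s)$, and choose $x$
on it with $\Psi(x)\in(a_-,a_+)$. If $\Psi(x)<s$, then $\Psi(e^t\cdot x)$ tends
monotonically to some $b\in[\Psi(x),s]$ as $t\to\infty$. Since $\Psi$ is
proper, $e^{t_i}\cdot x$ converges to a point $p$ for some sequence
$t_i\to\infty$. Then $\Psi(e^t\cdot p)=\lim_i\Psi(e^{t+t_i}\cdot x)=b$ for
every $t$, so $p$ is fixed. Thus $p=p_j$ for some $j$, and $s\geq b=0$. As
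$W_j$ is open and invariant, $x=(u,z)\in W_j$, and $e^{t_i}z\to 0$ forces
$x\in L_j$. If instead $\Psi(x)>s$, the backward flow shows in the same way
that $s\leq 0$ and $x\in D$.
\end{proof}

Define complex orbifolds $X:=U_-/\CC^\times$ and $\widehat X:=U_+/\CC^\times$.
Proposition~\ref{p:reduction} identifies $M\red{s}\SS^1$ with $X$ for
$s\in(a_-,0)$, and with $\widehat X$ for $s\in(0,a_+)$. The next lemma
constructs one map that is defined on all of these levels. It is the tame
counterpart of the map to the quotient on a wall in \cite{BP,DH,Th}.

\begin{lemma}\label{l:extension}
The quotient map $U_-\to X$ extends to a continuous $\CC^\times$-invariant map
$Q\colon N\to X$. The points $x_j:=Q(p_j)$ are distinct, and $x_j$ is modelled
on the origin of $\CC^{n-1}/\ZZ_{m_j}$. The map $q\colon\widehat X\to X$
induced by $Q|_{U_+}$ is the blow-up at these points, and
$E_j=(D_j\cap U_+)/\CC^\times$.
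\end{lemma}

\begin{proof}
Let $\BB\subset\CC^{n-1}$ be the open unit ball. The orbit of
$(u,z)\in W_j\smallsetminus D_j$ meets the slice $\{1\}\times\BB$ in the points
$(1,u^{1/m_j}z)$. So $(W_j\smallsetminus D_j)/\CC^\times$ is a chart
$\BB/\ZZ_{m_j}$ of $X$, in which the quotient map is
$$
Q(u,z)=[u^{1/m_j}z].
$$
This formula is continuous and invariant on all of $W_j$, and it defines the
extension. The charts for different $j$ are disjoint, $x_j$ is the origin of
the $j$th chart, and $Q\inv(x_j)=L_j\cup D_j$.

Over $X\smallsetminus\{x_1,\dots,x_k\}$, the map $q$ is therefore the identity
of $(U_-\cap U_+)/\CC^\times$. Over the $j$th chart, it is the map
$(W_j\smallsetminus L_j)/\CC^\times\to\BB/\ZZ_{m_j}$ given by the formula
above, which is the blow-down map of Definition~\ref{d:blow-up}.
\end{proof}

To compute the classes we use equivariant cohomology
$H^*_{\SS^1}(Y):=H^*(Y\times_{\SS^1}E\SS^1;\RR)$. A continuous invariant map
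$Y\to Y'$ induces a pull-back $H^*(Y')\to H^*_{\SS^1}(Y)$. We need three
standard facts; see \cite{AB} and \cite[Appendix C]{GGK}.
\begin{enumerate}
\item[(A)] If $\SS^1$ acts on a manifold $Y$ with finite stabilisers, then the
pull-back $H^*(Y/\SS^1)\to H^*_{\SS^1}(Y)$ is an isomorphism. There is a
generator $\tau\in H^2_{\SS^1}(\mathrm{pt})$ whose image in $H^2_{\SS^1}(Y)$
corresponds to the Euler class of $Y\to Y/\SS^1$, for every such $Y$. We use
the usual sign, for which the Hopf bundle has negative Euler class. A complex
line of weight $-m$ then has equivariant Euler class $m\tau$.

\item[(B)] In the Cartan model, with differential $d+2\pi\tau\,\xi_M\hook$, the
form $\omega+2\pi\tau\Psi$ is closed. Its class $w\in H^2_{\SS^1}(M)$ restricts
to $2\pi\Psi(p)\,\tau$ at a fixed point $p$, and to $[\omega_s]+2\pi s\,\tau$
on a regular level $Z_s$.

\item[(C)] (Thom-Gysin sequence.) Let $D$ be a closed invariant complex
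submanifold of $N$ of codimension one, with components $D_1,\dots,D_k$. Let
$\cD_j\in H^2_{\SS^1}(N)$ be the image of the equivariant Thom class of $D_j$.
Then $\cD_1,\dots,\cD_k$ span the kernel of
$H^2_{\SS^1}(N)\to H^2_{\SS^1}(N\smallsetminus D)$. The class $\cD_j$ vanishes
on $N\smallsetminus D_j$, and restricts on $D_j$ to the equivariant Euler class
of the normal bundle.
\end{enumerate}

Fact (C) applies to our $D$: it is closed in $N$ because $U_-$ is open, and its
components are the hypersurfaces $D_j\cong\CC^{n-1}$. The normal line to $D_j$
at $p_j$ has weight $-m_j$, so
\begin{equation}\label{e:restriction}
\cD_j|_{p_j}=m_j\tau\qquad\mbox{and}\qquad\cD_i|_{p_j}=0\ \mbox{ for }i\neq j.
\end{equation}

The last lemma is a cohomological analogue of Kempf's descent criterion for
bundles \cite{DN}, and its proof uses the Thom-Gysin sequence as Kirwan does in
\cite{Ki}. The use of $w$ to compute $[\omega_s]$ is due to Atiyah and Bott
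\cite{AB}. In \cite[Remark 7.6]{TW} this class is made to descend to $M/\SS^1$;
descending to $X$ instead is what shortens the argument.

\begin{lemma}\label{l:descent}
If $c\in H^2_{\SS^1}(N)$ restricts to zero at $p_1,\dots,p_k$, then
$c=Q^*\bar c$ for some $\bar c\in H^2(X)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:reduction}(1) and (A), the pull-back
$H^2(X)\to H^2_{\SS^1}(U_-)$ is an isomorphism. Choose $\bar c$ so that
$c-Q^*\bar c$ vanishes on $U_-=N\smallsetminus D$. By (C),
$c-Q^*\bar c=\sum_jc_j\cD_j$ for some $c_j\in\RR$. The left side vanishes at
$p_j$, since $(Q^*\bar c)|_{p_j}$ comes from $H^2(\{x_j\})=0$. So $c_j=0$ by
\eqref{e:restriction}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Lemmas~\ref{l:orbits} and~\ref{l:extension} provide $X$, its blow-up
$\widehat X$, and the biholomorphisms. By (B) and \eqref{e:restriction}, the
classes $w$ and $\tau-\sum_j\cD_j/m_j$ vanish at every $p_j$. By
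Lemma~\ref{l:descent}, there are $\kappa,\eta\in H^2(X)$ such that
\begin{equation}\label{e:key}
w=Q^*\kappa\qquad\mbox{and}\qquad
\tau=Q^*\eta+\sum_{j=1}^k\frac{\cD_j}{m_j}
\qquad\mbox{in }H^2_{\SS^1}(N).
\end{equation}

Now restrict \eqref{e:key} to $Z_s$ for a non-zero $s\in(a_-,a_+)$. By
Proposition~\ref{p:reduction}(1), $\eta_s$ is the Euler class of the circle
bundle $Z_s\to M\red{s}\SS^1$. So by (A) and (B), the left sides become
$[\omega_s]+2\pi s\,\eta_s$ and $\eta_s$.

If $s<0$, then $Z_s$ misses $D$ and $Q$ induces the identity of $X$. The right
sides become $\kappa$ and $\eta$, which proves Claim (1).

If $s>0$, then $Q$ induces $q$. Moreover, $D_j\cap U_+$ is the preimage of
$E_j$ under $U_+\to\widehat X$. Near $E_j$ this map is a holomorphic submersion
of manifolds, because $\CC^\times$ acts freely on $W_j\smallsetminus L_j$. By
naturality of Thom classes, $\cD_j|_{U_+}$ is the pull-back of $\cE_j$. The
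right sides thus become $q^*\kappa$ and $q^*\eta+\sum_j\cE_j/m_j$, which proves
Claim (2).
\end{proof}

\begin{remark}
If $k=0$, the proof of Lemma~\ref{l:orbits} gives $U_s=N$ for every
$s\in(a_-,a_+)$, including $s=0$. Claim (1) then holds on the whole interval,
which recovers \cite[Corollary 7.2]{TW}.
\end{remark}

\begin{remark}
When $n>2$, the signs can be checked on a projective line in $E_j$. There
$\cE_j$ has degree $-m_j$, so Claim (2) gives the line Euler number $-1$ and
area $2\pi s$. These are the values for the reduction at level $s$ of the
standard $\CC^{n-1}$ with weights $\{1,\dots,1\}$.
\end{remark}

\end{document}
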